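\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Intersections of the Ekedahl-Oort and Newton strata of $\mathcal{A}_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Groen, Lupoian and Parker determined which Ekedahl-Oort strata meet which Newton strata in $\A_5$. We study this question in every dimension. Apart from an explicit sparse family, an Ekedahl-Oort stratum which meets the supersingular locus meets every Newton stratum whose break points lie more than $\frac12$ above its generic Newton polygon. The constant $\frac12$ is optimal, and the statement fails if no strata are excluded. In dimensions six and seven we determine all intersections, and in $p$-rank zero also their dimensions.
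\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$, and let $\A_g$ be the moduli space of principally polarised abelian varieties $X$ of dimension $g$ over $k$. The group scheme $X[p]$ divides $\A_g$ into \textit{Ekedahl-Oort strata} $S_\varphi$, indexed by elementary sequences \cite{Oort01}. The isogeny class of $X[p^\infty]$ divides it into \textit{Newton strata} $\N(\xi)$, the smallest of which is the supersingular locus $\mathcal S_g=\N(\sigma_g)$. The pairs with $S_\varphi\cap\N(\xi)\neq\emptyset$ were listed by Ibukiyama, Karemaker and Yu \cite{IKY} for $g=4$, and by Groen, Lupoian and Parker \cite{GLP} for $g=5$.

For general $g$, the two extremes are understood. Each $S_\varphi$ has a lowest Newton polygon, its \textit{generic polygon} $\Delta_\varphi$ \cite{Harashita,Viehmann14}, and a highest one \cite{Viehmann21}. Muller \cite{Muller} and Shimada \cite{Shimada}, building on \cite{GHN,Schremmer}, decide explicitly when $S_\varphi$ meets $\mathcal S_g$, and show that almost all strata of $p$-rank zero do. For the polygons in between there is an algorithm \cite{He14}; see also \cite{Ziegler} for the unpolarised problem. All of them occur under the cordiality hypothesis of Mili\'cevi\'c and Viehmann \cite{MV}, but some are skipped already for $g=5$ \cite{GLP}. In this paper we show that, for most strata, a polygon can only be skipped if it comes very close to $\Delta_\varphi$.

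\subsection{Main Results}
We regard Newton polygons as convex functions on $[0,2g]$, and we do not count the end points as break points. Non-emptiness in positive $p$-rank reduces to $p$-rank zero \cite[Section 4.1]{GLP}, so we only consider the latter.

Let $\lambda_1=d/h<\lambda_2=d'/h'$ be the two smallest slopes of $\Delta_\varphi$, in lowest terms. We say that $\Delta_\varphi$ is \textit{Farey} if $\lambda_1$ has multiplicity exactly $h$, $\lambda_2<\frac12$ and $d'h-dh'=1$. Let $u$ be the word of length $h$ with the letter $\mathsf v$ in the positions $\lceil mh/d\rceil$ for $1\le m<d$, and $\mathsf f$ elsewhere. Let $\bar u$ be obtained by exchanging the two letters. We call $\varphi$ \textit{exceptional} if $\Delta_\varphi$ is Farey and $u\bar u$ is one of the Kraft words of $\varphi$. For $d=1$ this word is $\mathsf f^h\mathsf v^h$. The proportion of exceptional sequences tends to zero as $g$ grows (Remark \ref{sparse}).

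\begin{thm}\label{mainthm}
Let $\varphi$ be a non-exceptional elementary sequence of length $g$ with $S_\varphi\cap\mathcal S_g\ne\emptyset$. Let $\xi$ be a symmetric Newton polygon all of whose break points $(x,y)$ satisfy
\[ y>\Delta_\varphi(x)+\tfrac12 .\]
Then $S_\varphi\cap\N(\xi)\neq\emptyset$.
\end{thm}

The intersection is empty if some break point lies below $\Delta_\varphi$. For these strata the problem is therefore solved, for all $g$ and $p$, outside a strip of height $\frac12$. Proposition \ref{generic} computes $\Delta_\varphi$. The strip cannot be narrowed, and some exceptions are unavoidable.

\begin{thm}\label{sharp}
\begin{itemize}
\item[(i)] Theorem \ref{mainthm} is false with $\ge$ in place of $>$, already for $g=6$.
\item[(ii)] For $g=18$ there is an exceptional stratum which meets $\mathcal S_{18}$ but not $\N([13,5]+[5,13])$, although the break point $(18,5)$ lies at height $1$ above its generic polygon.
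\end{itemize}
\end{thm}

In dimensions six and seven we decide every case. We encode $\varphi$ by the strict partition $\alpha$ whose parts are the numbers $g+1-i$ with $\varphi(i)>\varphi(i-1)$. Thus $(0,1,1,2,3,4)$ becomes $5321$, and $\dim S_\varphi=|\alpha|$. The $p$-rank is zero if and only if $\alpha_1<g$, and $S_\varphi\subseteq\mathcal S_g$ if and only if $2\alpha_1\le g$ \cite[Theorem 4.8]{ChaiOort}.

\begin{thm}\label{lowdim}
For $g=6$ and $g=7$, the Newton strata met by the Ekedahl-Oort strata with $g/2<\alpha_1<g$ are given in Table \ref{intstable}. For $5\le g\le7$, the dimensions of these intersections are given by Proposition \ref{trace} and Table \ref{reductions}.
\end{thm}

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|l|p{4.1cm}|p{5.5cm}|}
\hline
$g$&$\Delta_\varphi$&contained in $\N(\Delta_\varphi)$&meets all $\N(\xi)$, $\xi\ge\Delta_\varphi$&remaining strata\\ \hline
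6&$\frac25$&4&41&\\
6&$\frac13$&42, 5&421, 52, 521&51 misses $\frac25$\\
6&$(\frac13,\frac13)$&43, 53&432, 4321, 531&431 misses $\frac25$ and $\sigma_6$\\
6&$\frac14$&532, 54&542, 5421&5321 misses $\frac25$; 541 misses $(\frac13,\frac13)$\\
6&$\frac15$&543&5431&\\
6&$\frac16$&5432&54321&\\ \hline
7&$\frac37$&4&41&\\
7&$\frac25$&42, 5&421, 43, 431&51 misses $\frac37$\\
7&$\frac13$&432, 52, 53, 6&4321, 531, 532, 5321, 63, 631, 632, 6321&521, 62, 621 miss $\frac37$;\newline 61 misses $\frac25$ and $\frac37$\\
7&$(\frac13,\frac13)$&54, 64&542, 5421, 641&541 misses $\frac25$, $\frac37$ and $\sigma_7$\\
7&$\frac14$&642, 65&652, 6521&6421 misses $\frac37$; 651 misses $(\frac13,\frac13)$\\
7&$\frac27$&543&5431&\\
7&$(\frac14,\frac13)$&643&54321, 6432, 64321, 6531&6431 misses $\frac14$ and $\frac27$;\newline 5432 meets only $\Delta_\varphi$ and $\frac14$;\newline 653 meets only $\Delta_\varphi$ and $\frac27$\\
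7&$\frac15$&6532, 654&6542, 65421&65321 misses $(\frac13,\frac13)$;\newline 6541 misses $(\frac14,\frac13)$ and $\frac27$\\
7&$\frac16$&6543&65431&\\
7&$\frac17$&65432&654321&\\ \hline
\end{tabular}
\medskip
\caption{Intersections in dimensions $6$ and $7$. A polygon is named by the slopes below $\frac12$ of its simple factors. A stratum which ``misses'' the listed polygons meets all other $\xi\ge\Delta_\varphi$.}
\label{intstable}
\end{table}

For $g\ge8$ this is not a full classification. We leave open the polygons with a break point in the strip, the exceptional strata, and the strata of $p$-rank zero disjoint from $\mathcal S_g$.

\subsection{Methodology}
The proof of Theorem \ref{mainthm} has four steps.
\begin{itemize}
\item[1.] We pull the Kraft words \textit{taut}, which defines a valuation on the Dieudonn\'e module. To first order, a lift of the $p$-torsion is then a symmetric matrix $T$ over $k$.
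\item[2.] We \textit{reconnect} the words until the symmetry of $T$ is almost no constraint.
\item[3.] We write down a matrix $T$ for which Frobenius is, to first order, monomial with only one cycle of non-constant slope.
\item[4.] We perturb this operator so as to \textit{prescribe its characteristic polynomial}. This extends Oort's Cayley-Hamilton method for $a$-number one \cite{Oort00}, in the spirit of pole placement in control theory.
\end{itemize}
Theorem \ref{lowdim} is proved by Deligne-Lusztig reduction \cite{GH10,He14}, which Shimada and Takamatsu \cite{ST} applied for $g=3,4$. We turn it into a calculus of strict partitions which can be carried out by hand.

\subsection{Outline}
Section \ref{strats} fixes notation. Steps 1 and 2 occupy Section \ref{tools}. Section \ref{explicit} contains steps 3 and 4 and the proofs of Theorems \ref{mainthm} and \ref{sharp}(ii). Theorems \ref{lowdim} and \ref{sharp}(i) are proved in Section \ref{small}.

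\section{Stratifications of $\A_g$}\label{strats}
We may assume that $k=\overline{\mathbb F}_p$. Let $W=W(k)$, with Frobenius $\sigma$.

\subsection{Dieudonn\'e modules}
Let $\psi$ be the final sequence of $\varphi$. We call $1,\dots,2g$ the \textit{nodes}, and we call $i^*=2g+1-i$ the \textit{mirror} of $i$. Put
\[\delta_i=1-\psi(i)+\psi(i-1),\qquad \pi(i)=\begin{cases}\psi(i)&\text{if }\delta_i=0,\\ g+i-\psi(i)&\text{if }\delta_i=1.\end{cases}\]
Reading $\delta$ along the cycles of $\pi$, with $0=\mathsf f$ and $1=\mathsf v$, gives the Kraft words of $\varphi$. Let $M=\bigoplus We_i$ carry the symplectic form whose only non-zero values on the basis are $\langle e_i,e_{i^*}\rangle=\pm1$. With suitable signs,
\[F_0e_i=\pm p^{\delta_i}e_{\pi(i)}\]
defines a principally quasi-polarised Dieudonn\'e module of type $\varphi$, Oort's tautological lift \cite{Oort05}.

Let $G=\mathrm{GSp}(M)$ and $K=G(W)$, and let $K_1\subset K$ be the kernel of reduction modulo $p$. We write $\B(\varphi)$ for the set of $\xi$ with $S_\varphi\cap\N(\xi)\ne\emptyset$. For any Frobenius $F$ of type $\varphi$ on $M$, this is the set of Newton polygons occurring in $K_1F$; see \cite{Viehmann14} and \cite[Section 5.1]{GLP}.

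\subsection{Iwahori double cosets}
Let $I$ be an Iwahori subgroup containing the diagonal torus of $K$, and let $\widetilde W$ be the Iwahori-Weyl group. For $w\in\widetilde W$, let $\B(w)$ be the set of Newton polygons occurring in $I\dot wI\sigma$.

\begin{prop}[He-Rapoport {\cite[Theorem 6.1]{HR}}]\label{HR}
Let $P\supseteq I$ be a parahoric subgroup of type $J$, with pro-unipotent radical $P^+$. Every element of $G(W[1/p])$ is $\sigma$-conjugate under $P$ to an element of $P^+\dot w$, for a unique $w$ of minimal length in $W_Jw$. For such $w$, every element of $I\dot wI$ is $\sigma$-conjugate under $P$ to an element of $P^+\dot w$.
\end{prop}

The next lemma is the elementary part of He's comparison in \cite{He23}. Put $\KK=\mathbb C((\varpi))$.

\begin{lem}\label{transfer}
The set $\B(w)$ consists of the Newton polygons of the characteristic polynomials of the elements of the corresponding double coset in $\mathrm{GSp}_{2g}(\KK)$. In particular, $\B(w)$ and $\B(\varphi)$ do not depend on $p$.
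\end{lem}
\begin{proof}
Let $s$ be a simple reflection. In both settings, multiplying double cosets gives $\B(w)=\B(sws)$ if $\ell(sws)=\ell(w)$, and $\B(w)=\B(sw)\cup\B(sws)$ if $\ell(sws)<\ell(w)$. By \cite{HN} we may thus assume that $w=ux$, where $u$ lies in a finite parabolic subgroup $W_J$, and $x$ normalises $J$, is minimal in $W_Jx$ and satisfies $\ell(x^n)=n\ell(x)$ for all $n$. The $n$th powers, twisted or not, of the elements of $I\dot wI$ then lie in $P_J\dot x^nP_J$. So in both settings only the Newton polygon of $x$ occurs.
\end{proof}

\section{Intersection Tools}\label{tools}
From now on $\varphi$ has $p$-rank zero.

\subsection{Heights and slopes}
Give each node a \textit{height} $a_i\in[0,1]$, and give the edge from $i$ to $\pi(i)$ the \textit{slope} $\delta_i+a_{\pi(i)}-a_i$. We write $i^-$ and $i^+$ for the slopes of the edges entering and leaving $i$. Choose the heights so that the sum of the squares of the slopes is minimal. This is the classical taut string problem. By convexity the slopes are unique, and minimality is equivalent to
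\begin{equation}\label{taut}
i^-<i^+\ \Rightarrow\ a_i=1,\qquad\qquad i^->i^+\ \Rightarrow\ a_i=0.
\end{equation}
A cycle of $\pi$ is \textit{straight} if its slope is constant. On straight cycles we normalise the heights by $\max a_i+\min a_i=1$; on the others they are already unique. Then $a_{i^*}=1-a_i$, mirroring replaces each slope $\mu$ by $1-\mu$, and all slopes lie in $(0,1)$. Let $\Delta$ be the polygon with these $2g$ slopes, and let $\lambda_1<\lambda_2<\cdots$ be its distinct slopes.

Nodes of height $1$ are \textit{upper corners}, and nodes of height $0$ are \textit{lower corners}. A \textit{segment} is a path between consecutive corners; if its slope is $d/h$ in lowest terms, it has $h$ edges. A \textit{run} is a maximal path of constant slope on a non-straight cycle. A \textit{gap} is a real number in $(\lambda_1,1-\lambda_1)$ which is not a slope. The node $i$ \textit{crosses} the gap $x$ if $x$ lies between $i^-$ and $i^+$.

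\subsection{Arrows}
Define a valuation on $M[1/p]$ by $v(\sum c_ie_i)=\min(v_p(c_i)+a_i)$. Its stabiliser $P$ is a parahoric subgroup, and $P^+$ consists of the $u$ for which $u-1$ strictly increases $v$.

An \textit{arrow} $i\to j$ with coefficient $c$ is the root element of $G$ sending $e_i$ to $e_i+ce_j$, and hence $e_{j^*}$ to $e_{j^*}\pm ce_{i^*}$. Its \textit{depth} is $v_p(c)+a_j-a_i$. Arrows of positive depth lie in $P^+$. We write $[i\to j]$ for an arrow of depth zero.

For a set $Y$ of Frobenius operators, let $\B(Y)$ be the set of Newton polygons occurring in $P^+Y$. Conjugation by $F_0$ adds $j^+-i^+$ to the depth of an arrow $i\to j$, and conjugation by $F_0^{-1}$ adds $i^--j^-$. Hence, for $b\in P$,
\begin{equation}\label{absorb}
\B([i\to j]\,bF_0)=\B(bF_0)\ \text{ if } j^+>i^+,\qquad \B(b\,[i\to j]F_0)=\B(bF_0)\ \text{ if } j^-<i^-.
\end{equation}
The same holds for every monomial Frobenius $F$, with the slopes $i^+=v(Fe_i)-v(e_i)$.

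\begin{lem}\label{sametype}
Let $U\subset K$ be generated by $K_1$ and the integral arrows $i\to j$ for which either $a_j>a_i$, or $a_j=a_i$ and $j<i$. Then $P^+\subset U$, and $uF_0$ has type $\varphi$ for all $u\in U$.
\end{lem}
\begin{proof}
The inclusion is clear. Let $\epsilon$ be one of the generating arrows, with unit coefficient. Put $\epsilon_n=F_0^n\epsilon F_0^{-n}$, of depth $d_n$. If $\epsilon_n$ is an arrow $i\to j$ with unit coefficient, then $d_n=a_j-a_i$ and
\[d_{n+1}-2d_n+d_{n-1}=(j^+-j^-)-(i^+-i^-).\]
By \eqref{taut} this is $\ge0$ if $d_n>0$, and $\le0$ if $d_n<0$.

If $d_0>0$, it follows that in one of the two directions $d_n$ does not decrease until $\epsilon_n$ lies in $K_1$. If $d_0=0$, we let $n$ decrease. The map $\pi$ is increasing on $\{\delta=0\}$ and on $\{\delta=1\}$, with images $\{1,\dots,g\}$ and $\{g+1,\dots,2g\}$. So $i-j$ does not decrease until $\epsilon_n$ lies in $K_1$. Meanwhile $d_n\ge0$: once negative it would decrease without bound, whereas an integral arrow has depth at least $-1$.

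Filter the unipotent group $U/K_1$, first by $i-j$ on the arrows of depth zero and then by depth. Each graded piece is a product of root groups. Replacing $u$ by $\epsilon_n^{-1}u\epsilon_{n+1}$ is a conjugation of $uF_0$, so it preserves the type. By the above, these moves carry any coordinate of the first non-trivial graded piece of $u$ into a later piece, unless it returns to its own root group. In that case we remove it by solving an equation $z^{p^n}\pm z=c$. After finitely many steps $u\in K_1$.
\end{proof}

\subsection{The generic polygon}
Arrange that $\langle e_r,e_{r^*}\rangle=1$ for all upper corners $r$. Let $T=(T_{rl})$ be a matrix over $k$, with rows indexed by the upper corners and columns by the lower corners, which is \textit{symmetric} in the sense that $T_{rl}=T_{l^*r^*}$. Let $u_T\in K_1$ send $e_r$ to $e_r+p\sum_l[T_{rl}]e_l$ and fix the other basis vectors. Then $P^+K_1=\bigcup_TP^+u_T$. For a gap $x$, let $T_x$ be the square submatrix on the corners crossing $x$.

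\begin{defn}
We call $\varphi$ \textit{linked} if $\Delta\ne\sigma_g$, every gap is crossed, and every straight cycle of slope $\lambda_1$ contains an upper and a lower corner.
\end{defn}

\begin{prop}\label{generic}
We have $\Delta=\Delta_\varphi$. If all cycles are straight, then $S_\varphi\subseteq\N(\Delta)$. If $\Delta\neq\sigma_g$ and $S_\varphi$ meets $\mathcal S_g$, then $\varphi$ is linked.
\end{prop}
\begin{proof}
We argue as for Mazur's inequality \cite{Katz}. Let $F\in P^+u_TF_0$ have Newton polygon $\xi$. The operator $\wedge^jF$ raises $v$ by at least $\Delta(j)$, so $\xi\ge\Delta$.

Let $x$ be a gap, $S=\{i: i^+<x\}$ and $j=|S|$. Then $e_S=\bigwedge_{i\in S}e_i$ is the only basis vector whose valuation is raised by exactly $\Delta(j)$. To leading order, the coefficient of $e_S$ in $Fe_S$ is $\pm p^{\Delta(j)}\det T_x$. So $\xi(j)=\Delta(j)$ if $T_x$ is invertible or empty. All minors of a generic symmetric matrix are non-zero, which proves the first assertion. The second follows as well, and so does the fact that an uncrossed gap excludes $\xi=\sigma_g$.

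By our normalisation, a straight cycle has corners of both kinds or none. If $S$ is a straight cycle of slope $\lambda_1$ without corners, then $u_T$ does not affect the coefficient of $e_S$. Hence $\xi(|S|)=\lambda_1|S|$, which again excludes $\sigma_g$.
\end{proof}

\subsection{Reconnecting words}
A \textit{jump} is an upper corner $r$ with $r^-<\frac12<r^+$. It is a \textit{bridge} if some gap $x_0\le\frac12$ is crossed by $r$, by $r^*$ and by no other node. When $\Delta$ is Farey there is only one segment of slope $\lambda_1$. In that case $\varphi$ is exceptional exactly when some jump has $r^-=\lambda_1$ and $r^+=1-\lambda_1$.

\begin{prop}\label{bridge}
Let $\varphi$ be linked and non-exceptional. There is a linked, non-exceptional $\varphi'$ with the same generic polygon and with $\B(\varphi')\subseteq\B(\varphi)$, which has a bridge or has no jump.
\end{prop}
\begin{proof}
Suppose that $\varphi$ has a jump but no bridge. We construct $\varphi'$ whose jumps have the slopes of those of $\varphi$, with one removed; induction then finishes the proof. Choose a jump $r$ for which $[r^-,r^+]$ is maximal under inclusion, and which is the smallest upper corner with this interval. Put $l=r^*$.

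Let $Q$ be generated by $P^+$ and the arrows $[r'\to c]$, where $r'\ne r$ is an upper corner and $c$ is $r$ or a lower corner. The arrows between $r$ and $l$ normalise $Q$. Modulo $P^+$, an element of $Q[r\to l]$ is some $u_T$ times a product of commuting arrows $[r'\to r]$, and these normalise the group of all $u_T$. By \eqref{absorb} we may discard the factors with $r'^+<r^+$ or $r'^->r^-$. The others have $r'>r$, so they lie in $U$. Thus $\B(Q[r\to l]F_0)\subseteq\B(\varphi)$ by Lemma \ref{sametype}.

With suitable coefficients, $\omega=[l\to r][r\to l][l\to r]$ is monomial and exchanges $e_r$ and $pe_l$ up to sign. Put $F_1=\omega F_0$. By \eqref{absorb}, an arrow $[l\to r]$ may be discarded on either side of $\omega$. Since $[r\to l]\omega=\omega[l\to r]$, we obtain
\begin{equation}\label{three}
\B(QF_1)=\B(Q[l\to r]F_1)=\B(Q[r\to l]F_1)\subseteq\B(\varphi).
\end{equation}

In $F_1$ the edges entering $r$ and $l$ are exchanged, so $l$ has slopes $(r^-,l^+)$, both below $\frac12$. Replacing $(e_r,e_l)$ by $(p^{-1}e_r,pe_l)$ makes $l$ an upper corner and $r$ a lower one. We do this if \eqref{taut} requires it; when $r^-=l^+$ either choice is allowed. The result is a monomial Dieudonn\'e module with taut heights, of some type $\varphi'$. Its generic polygon is $\Delta$; a cycle which repeats a primitive word behaves here like several copies of that word. Let $K_1'$ be its congruence subgroup. By \eqref{three}, $\B(\varphi')\subseteq\B(K_1'F_1)\subseteq\B(\varphi)$.

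A gap which was crossed by just one of $r,l$ is still crossed by one of them. A gap which was crossed by both is crossed by another node, because $r$ is not a bridge. If a new straight cycle of slope $\lambda_1$ appears, it passes through $l$. If it has a second corner, we give $l$ the opposite kind. So $\varphi'$ is linked, unless the new cycle is a single segment.

In this last case make $l$ an upper corner. Let $c$ be the final node of a run of slope $\lambda_1$ of $F_1$; it is an upper corner with $c^+>\lambda_1$. As $[c\to l]\in Q$, we have $\B(K_1'[c\to l]F_1)\subseteq\B(\varphi)$. Let $\omega'$ be the monomial element exchanging $c$ with $l$, and $c^*$ with $r$, and put $F_2=\omega'F_1$. With suitable coefficients,
\[[c\to l]F_1=[l\to c][c\to l]F_2 .\]
In $F_2$ the single segment has become the last segment of the run, and leads from $l$ to $c$. We discard $[l\to c]$ by \eqref{absorb}. Conjugation by $F_2^{-1}$ moves $[c\to l]$ backwards along the run, through integral arrows of depth zero, which normalise $P^+K_1'$. When its target first reaches a lower corner, it lies in $K_1'$. Hence $\B(K_1'F_2)\subseteq\B(\varphi)$, and the type of $F_2$ has the required properties.
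\end{proof}

\section{Explicit Dieudonn\'e modules}\label{explicit}

\subsection{General approach}
We use two invariants of a Frobenius $F$, both unchanged by conjugation under $P$ and multiplication by $P^+$. Let $\mathsf V$ be the associated graded space of $v$, graded by $\mathbb R/\Z$; the nodes give a basis. Let $\mathsf V_x^+$ be spanned by the leading terms of the $m$ with $v(Fm)\ge v(m)+x$. Let $\mathsf V_x^-$ be spanned by those of the $m$ with $v(F^{-1}m)\ge v(m)-x$. For $F=u_TF_0$ and a gap $x$, the space $\mathsf V_x^-\cap\mathsf V_x^+$ lies in degree zero, and its dimension is the corank of $T_x$. For monomial $F$ it is spanned by the nodes with $i^-<x<i^+$.

\begin{defn}
A \textit{$\mu$-chain} is a sequence $(m_n)_{n\in\Z}$ with $v(m_n)\ge n\mu$ and $v(Fm_n-m_{n+1})>(n+1)\mu$. We consider $m_n$ modulo vectors of valuation greater than $n\mu$. The chain is \textit{finite} if almost all of its terms vanish.
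\end{defn}

For $F=u_TF_0$, we view the leading coefficients of $m_n$ as \textit{signals} on the nodes at time $n$. The definition then says the following.
\begin{itemize}
\item Signals travel along the edges of slope $\mu$, one edge per unit of time, up to sign and Frobenius.
\item Any signal may be \textit{injected} at a node with $i^-<\mu$.
\item A signal at an upper corner $r$ adds $T_{rl}$ times itself to the signal at each lower corner $l$.
\item The total signal at $i$ is dropped if $i^+>\mu$, and must vanish if $i^+<\mu$.
\end{itemize}
A contribution at $l$ is dropped if $l^+>\mu$, and is cancelled by an injection if $l^-<\mu$. So $T_{rl}$ only matters if $\mu\in[r^-,r^+]\cap[l^+,l^-]$.

Let $q$ be a segment from an upper corner $r$ to a lower corner $l$. Let $q'$ be a segment of the same slope $\mu$ from a lower corner $l'$ to an upper corner $r'$. To \textit{couple} $q$ with $q'$ is to set $T_{rl'}=1$ and $T_{r'l}=\pm1$, with the sign for which the signals sent from $r$ along $q$ and along $q'$ cancel at $l$. These entries occur in no $T_x$, and they matter only for $\mu$-chains.

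\subsection{Existence results}

\begin{prop}\label{matrix}
Let $\varphi$ be linked and non-exceptional, with a bridge or with no jump. There is a symmetric $T$ such that $u_TF_0$ has the following properties.
\begin{itemize}
\item[(a)] $T_x$ has corank one for every gap $x\le\frac12$.
\item[(b)] For every slope $\mu\in(\lambda_1,\frac12]$ there is a non-zero finite $\mu$-chain.
\item[(c)] Every $\lambda_1$-chain is zero. If $\Delta$ is Farey, every $\lambda_2$-chain is a locally finite sum of finite chains.
\end{itemize}
\end{prop}
\begin{proof}
Whenever we set an entry $T_{rl}$ we also set $T_{l^*r^*}$; all other entries are zero. If there is a bridge, let $x_0$ be as in its definition. Otherwise $\frac12$ is a slope, and we put $x_0=\frac12$. If $\Delta$ is Farey, then $\lambda_2<x_0$, since $\varphi$ is not exceptional.

\textit{Step 1: the gaps.} We form a list of \textit{pieces}. First come the non-straight cycles with all slopes below $x_0$, each cut open in the middle of an edge of maximal slope, in increasing order of that slope. Then come the \textit{excursions}, which are the maximal paths with slopes below $x_0$ on the cycles having a slope $\ge x_0$, in increasing order of their minimal slope. This orders the nodes of the pieces linearly. Set $T_{rl}=1$ if, for some gap $x\le x_0$ crossed by $r$, the next node crossing $x$ is $l$.

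The nodes crossing a gap $x\le x_0$ appear in the order $l_1,r_1,\dots,l_m,r_m$, with $m\ge1$. The entry $T_{r_il_j}$ is $0$ for $j\le i$ and $1$ for $j=i+1$, so $T_x$ has corank one. The mirror entries do not interfere. Indeed, a node and its mirror can both lie on pieces only for the bridge $r$, and $T_{rr^*}=0$ because $r$ comes last.

If there is a bridge, we also choose generic entries between the corners with both slopes in $(x_0,1-x_0)$. For $x_0<x\le\frac12$, the matrix $T_x$ is then the direct sum of $(T_{rr^*})=(0)$ and an invertible matrix. This proves (a). A single injection at the bridge proves (b) for $\mu>x_0$.

\textit{Step 2: slopes $\lambda_1<\mu<x_0$.} Inject a signal at the last node $r$ of the list with $r^-<\mu\le r^+$. All later nodes have $i^+\ge\mu$, and signals only move forward in the list. So we get a finite chain, unless the signal meets the cut of a piece with maximal slope $\mu$. Such a piece has an edge of smaller slope, so it is the piece of $r$.

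In that case the run starting at $r$ ends at a lower corner, so it contains a segment $q$ from an upper to a lower corner. The gaps just above $\mu$ are crossed on a later piece, whose minimal slope must be $\mu$. A run of slope $\mu$ on that piece contains a segment $q'$ from a lower to an upper corner. We couple $q$ with $q'$. The signal is now cancelled at the end of $q$, while its copy moves forward from $q'$ and dies out. This proves (b) for $\mu$.

\textit{Step 3: the slope $\frac12$, when there is no jump.} Let the $i$th excursion lead from $l_i$ to $r_i$, for $1\le i\le m$. The runs of slope $\frac12$ begin at the $r_i,r_i^*$ and end at the $l_i,l_i^*$. By the ordering of the excursions, the only non-zero entries which matter are $T_{r_il_{i+1}}=T_{l_{i+1}^*r_i^*}=1$.

Inject a signal at $r_m$. If it arrives at $l_j$ with $j\ge2$, we cancel it by an injection at $r_{j-1}$, from where it continues. If it arrives at $l_j^*$ with $j\geq2$, it continues from $r_{j-1}^*$. No run is visited twice, so the signal finally reaches $l_1^*$ or $l_1$. At $l_1^*$ it is dropped, and we are done. If it reaches $l_1$, then the mirror route leads from $r_m^*$ to $l_1^*$ in the same time. We set $T_{r_mr_m^*}=1$ and $T_{l_1^*l_1}=\pm1$, so that the two signals cancel at $l_1$. These entries occur in no $T_x$ and matter for no other slope. This completes (b).

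\textit{Step 4: the two smallest slopes.} Let $C_1,\dots,C_s$ be the straight cycles of slope $\lambda_1$. On $C_j$ choose a segment $q_j$ from an upper to a lower corner, and a segment $q_j'$ from a lower to an upper corner. Choose $q_0'$ of the latter kind on a run of slope $\lambda_1$. Couple $q_j$ with $q_{j-1}'$ for $1\le j\le s$.

The signals of a $\lambda_1$-chain evolve by a semilinear operator on the span of the segments of slope $\lambda_1$. Replace the basis vector $q_j$ by $q_j+q'_{j-1}$. For $j=1,\dots,s$ in turn, insert the segments of $C_j$ into the list directly behind $q'_{j-1}$, ending with $q_j$. The operator is now strictly triangular, so every $\lambda_1$-chain is zero.

Finally let $\Delta$ be Farey, and let the segment of slope $\lambda_1$ lead from $l$ to $r$. Let $D_1,\dots,D_e$ be the straight cycles of slope $\lambda_2$ which have corners. Put an entry $1$ from an upper corner of $D_1$ to $l$, and from an upper corner of $D_j$ to a lower corner of $D_{j-1}$ for $j\ge2$. These entries matter only for $\lambda_2$-chains.

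In a $\lambda_2$-chain, the only free injections are at $r$. Subtracting shifted multiples of the chain from Step 2, we may assume that they all vanish. Signals on the pieces cannot circulate, so they vanish too. The condition at $l$ then forces the signal at the chosen upper corner of $D_1$ to vanish at all times. Hence the signals on all of $D_1$ vanish, and so does the one received from $D_2$. Continuing in this way proves (c).
\end{proof}

\begin{lem}\label{normalform}
Let $\varphi$ be as in Proposition \ref{matrix}, and take $I\subseteq P$. There is $w\in\widetilde W$ with $\B(w)\subseteq\B(\varphi)$ such that the monomial operator $\dot w\sigma$ has the slopes of $\Delta$ and the following properties.
\begin{itemize}
\item[(i)] It has exactly one non-straight cycle $C$. Along $C$ the slope rises monotonically from $\lambda_1$ to $1-\lambda_1$ and then falls monotonically, changing only at corners.
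\item[(ii)] No straight cycle has slope $\lambda_1$. If $\Delta$ is Farey, no straight cycle of slope $\lambda_2$ has a corner.
\item[(iii)] A straight cycle of slope $d/h$, in lowest terms, has length $h$. At most one straight cycle is its own mirror.
\end{itemize}
\end{lem}
\begin{proof}
Apply Proposition \ref{HR} to $u_TF_0$. By Lemma \ref{sametype}, $\B(w)=\B(u_TF_0)\subseteq\B(\varphi)$. The invariants of $\dot w\sigma$ are those of $u_TF_0$. In particular, the multiset of pairs $(a_i\bmod\Z,\,i^+)$ is unchanged.

By (a) and symmetry, each gap is crossed exactly once upwards, at a corner. So on each non-straight cycle the slope rises once and falls once, and the ranges of these cycles cover $[\lambda_1,1-\lambda_1]$ with disjoint interiors. By (b) and symmetry, for each slope $\mu\ne\lambda_1,1-\lambda_1$ some cycle passes from below $\mu$ to above $\mu$. This proves (i).

A straight cycle with a corner carries a non-zero chain, while finite chains vanish on it. Since $\varphi$ is linked, all edges of slope $\lambda_1$ start at heights in $\Z+\Z\lambda_1$, so a straight cycle of this slope would have a corner. Thus (ii) follows from (c).

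The subgroup $I$ orders the nodes of each height modulo $\Z$, and mirroring reverses these orders. As $w$ is minimal in $W_Jw$, edges of equal slope preserve them. So a straight cycle passes through each height only once. If it is its own mirror, it is $\{i,i^*\}$, with slope $\frac12$ and $a_i=\frac14$. For two such cycles, $i\mapsto i^*$ would both preserve and reverse the order.
\end{proof}

For a symmetric Newton polygon $\xi$ and a real number $s$, put
\[\eta(s)=\min_t\,(\xi(t)-st)-\min_t\,(\Delta(t)-st).\]

\begin{prop}\label{charpoly}
Let $w$ be as in Lemma \ref{normalform}, and let all break points of $\xi$ lie strictly above $\Delta$. Assume that $\eta(d/h)\ge2/h$ whenever $w$ has a straight cycle with a corner whose slope is $d/h\le\frac12$, in lowest terms. Then $\xi\in\B(w)$.
\end{prop}
\begin{proof}
By Lemma \ref{transfer} we may work over $\KK$, with the same heights. Let $y$ be a generic monomial lift of $w$ with entries in $\mathbb C^\times\varpi^{\Z}$ and multiplier $\varpi$. Let $N'$ be the span of the straight cycles. By (iii), the eigenvalues of $y$ on $N'$ have distinct leading terms.

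Write $\bar z=\varpi/z$, and let $v_s$ be the Gauss valuation on $\KK(z)$ with $v_s(z)=s$. Throughout, $\lambda_1\le s\le1-\lambda_1$; note that $\eta(s)>0$ in the interior of this interval. Our target is
\[\chi=z^g+\bar z^g+\sum_t\varpi^{\xi(t)}z^{g-t},\]
where $t$ runs over the break points of $\xi$. It is invariant under $z\mapsto\bar z$. We shall find $u\in P^+$ with $z^{-g}\det(z-uy)=\chi$.

\textit{Step 1: a family of perturbations.} The cycle $C$ is its own mirror, of length $2n$, say. Let $f_0$ be a basis vector at the start of an edge of slope $1-\lambda_1$. Put $f_j=y^jf_0$, $\gamma_j=v(f_j)$ and $\kappa=\langle f_0,f_n\rangle$. Then $f_{2n}=-\varpi^nf_0$, the vectors $f_1,\dots,f_n$ are orthogonal, and $\gamma_0,\dots,\gamma_{n+1}$ is concave by (i). For $1\le j,k\le n$, take $c_{jk}=c_{kj}\in\KK$ and $x_j\in N'$ with
\begin{equation}\label{adm}
v(c_{jk})+\gamma_j+\gamma_k>1,\qquad v(x_j)+\gamma_j>1.
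\end{equation}
The operator
\[X(m)=\sum_{j,k}c_{jk}\langle f_k,m\rangle f_j+\sum_j\big(\langle x_j,m\rangle f_j+\langle f_j,m\rangle x_j\big)\]
is nilpotent, lies in $\mathfrak{sp}_{2g}$ and increases $v$. So $u=(1-X/2)^{-1}(1+X/2)$ lies in $P^+$.

Put $R=\frac12(z+y)(z-y)^{-1}$. Then $\det(z-uy)=\det(z-y)\det(1-XR)$. Moreover $\det(1-XR)=\det(1-(c+\Gamma')\Gamma)$, where
\[\Gamma'_{jk}=\langle x_j,Rx_k\rangle,\qquad \Gamma_{jk}=\langle f_j,Rf_k\rangle=\frac{\kappa\,\bar z^jz^k}{z^n+\bar z^n}.\]
The matrix $\Gamma$ has rank one. With $\chi_1=z^{n-g}\det(z-y\mid N')$, we therefore find
\begin{equation}\label{det}
\frac{z^{-g}\det(z-uy)}{\chi_1}=z^n+\bar z^n-\kappa\sum_{j,k}c_{jk}z^j\bar z^k-E,\qquad E=\kappa\sum_{j,k}\langle x_j,Rx_k\rangle z^j\bar z^k.
\end{equation}
In particular, $E$ is invariant under $z\mapsto\bar z$.

\textit{Step 2: valuations.} Let $m(s)=\max_{1\le j\le n}(\gamma_j-sj)$ and $D(s)=v(\kappa)+1-m(s)-m(1-s)$. Call $(j,k)$ \textit{optimal} for $s$ if $j$ attains $m(s)$ and $k$ attains $m(1-s)$. Then
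\begin{equation}\label{opt}
v_s(\kappa z^j\bar z^k)\ge D(s)+\gamma_j+\gamma_k-1,
\end{equation}
with equality for optimal pairs. Concavity and $v(\kappa)=\gamma_0+\gamma_n-1$ give $D(s)=\sum_{i\in C}\min(i^+,s)-ns$. Hence
\[v_s(\chi/\chi_1)=D(s)+\eta(s).\]
On $N'$ the operator $R$ does not decrease $v_s$. So $v_s(E)>D(s)$ by \eqref{adm} and \eqref{opt}.

\textit{Step 3: removing the poles.} We choose the $x_j$ so that $\chi/\chi_1+E$ has no poles outside $0$ and $\infty$. Let $L$ be the span of a straight cycle of slope $\mu=d/h\le\frac12$, and let $\theta$ be an eigenvalue of $y$ on $L$. Then $L$ is a line over $\KK(\theta)$, compatibly with valuations. The residue of $(\chi/\chi_1)\,dz/z$ at $\theta$ lies in $\KK(\theta)$. Its valuation is at least $D(\mu)+\eta(\mu)$, because the eigenvalues have distinct leading terms. The residue of $R\,dz/z$ is the projector $\Pi$ onto the $\theta$-eigenline, which equals $\frac1h\sum_{i=0}^{h-1}\theta^{-i}y^i$ on $L$. Take $(j,k)$ optimal for $\mu$, with $f_j$ at a corner.

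Suppose that the mirror $L^*$ differs from $L$. Give $x_j$ a component $x\in L^*$ and $x_k$ a component $x'\in L$. The residue of $E\,dz/z$ at $\theta$ is $\kappa\langle x,\Pi x'\rangle\theta^j\bar\theta^k$, of valuation
\[D(\mu)+\big(v(x)+\gamma_j-1\big)+\big(v(x')+\gamma_k-1\big).\]
Choose $x$ so that the first bracket lies in $(0,1/h]$. It is smaller than $1/h$ if the cycle has no corner. There is a unique $x'$ for which the two residues cancel. We always have $\eta(\mu)\ge1/h$, and $\eta(\mu)\ge2/h$ if there is a corner. So the second bracket is positive, as \eqref{adm} demands.

If $L=L^*$, then $\theta^2=-\varpi$ and we take $k=j$. Since $\bar\theta=-\theta$ is the Galois conjugate of $\theta$, the residue to be cancelled lies in $\theta\KK$. A component $x\in L$ of $x_j$ contributes $\kappa\varpi^j\langle x,yx\rangle/2\theta$. The form $\langle x,yx\rangle$ is a multiple of $a^2+\varpi b^2$, which takes every value in $\KK$. So we can cancel the residue, and then $2(v(x)+\gamma_j-1)\ge\eta(\frac12)>0$.

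The other poles disappear by Galois conjugation and by the symmetry $z\mapsto\bar z$.

\textit{Step 4: the polynomial part.} Now $A=z^n+\bar z^n-\chi/\chi_1-E$ is a Laurent polynomial of degree less than $n$, invariant under $z\mapsto\bar z$. We claim that $v_s(A)>D(s)$. For $s$ in the interior, this holds for each of the four terms. For $s=\lambda_1$, all roots of $\chi$ and $\chi_1$ have valuation greater than $s$, so the leading terms of $z^n$ and $\chi/\chi_1$ cancel. The case $s=1-\lambda_1$ is symmetric.

As $s$ decreases from $1-\lambda_1$ to $\lambda_1$, the optimal pairs move from $(1,n)$ to $(n,1)$, one index at a time. So for each monomial $az^e$ of $A$ with $e\geq0$, some optimal pair has $j-k=e$. Put $c_{jk}=c_{kj}=a/(\kappa\varpi^k)$. Equality in \eqref{opt} gives \eqref{adm}, and \eqref{det} gives $z^{-g}\det(z-uy)=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
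We may assume that $\xi\ne\sigma_g$. Then $\varphi$ is linked by Proposition \ref{generic}. By Proposition \ref{bridge} we may assume that Lemma \ref{normalform} applies. It remains to check the hypothesis of Proposition \ref{charpoly} for a slope $\mu=d/h\in(\lambda_1,\frac12]$.

Note that $h\eta(\mu)\in\Z$. If $\xi(t)-\mu t$ is minimal at a break point, then $\eta(\mu)>\frac12\ge\frac1h$, so $\eta(\mu)\ge2/h$. Otherwise it is minimal at $t=0$, and $\mu<\frac12$. Then $h\eta(\mu)=\sum(dh_i-d_ih)$, summed over the simple factors of $\Delta$ of slope $d_i/h_i<\mu$. This is at least $2$, unless $\Delta$ is Farey and $\mu=\lambda_2$. In that case there is nothing to check, by Lemma \ref{normalform}(ii).
\end{proof}

\begin{remark}\label{sparse}
At most $2^g\sum_{h>H}h2^{-h}$ exceptional sequences have $\lambda_1$ of denominator greater than $H$. The words of the other exceptional sequences do not contain $\mathsf f^{H+1}$. There are $O(\beta^n)$ indecomposable polarised types of dimension $n$ with this property, for some $\beta<2$, and hence $o(2^g)$ sums of them in dimension $g$. So only $o(2^g)$ sequences are exceptional.
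\end{remark}

\subsection{A non-existence result}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
By Lemma \ref{transfer} we may take $p$ odd. Let $\varphi$ have the words
\[\mathsf f^5\mathsf v^5,\qquad \mathsf f^4\mathsf v\mathsf f^4\mathsf v^4\mathsf f\mathsf v^4,\qquad \mathsf f^4\mathsf v^4.\]
Then $F_0$ is supersingular. The $i$th word has just two corners, $r_i$ and $l_i=r_i^*$. The segments from $l_i$ to $r_i$ have slopes $\frac15,\frac29,\frac14$. So $\varphi$ is exceptional and $\Delta(18)=4$. Let $u\in K_1\cap P^+u_T$, and let $\xi$ be the Newton polygon of $uF_0$. We show that $\xi(18)>5$, or that $\xi$ has a slope at most $\frac14$. Either excludes $[13,5]+[5,13]$.

Suppose that $T=0$. Give the upper corners height $\frac54$ and the lower corners height $-\frac14$, and move every other height to the nearest point of $[\frac14,\frac34]$. The entries of $u$ from upper to lower corners are divisible by $p^2$, so $u$ preserves the new valuation. The $18$ edges of the three segments still have slope at most $\frac12$, and these slopes now add up to $4+\frac32$. Hence $\xi(18)\ge\frac{11}2$.

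Suppose that $T\ne0$. By \eqref{absorb}, the arrows $[r_j\to r_i]$ with $i<j$ and all arrows $[l_i\to r_j]$ may be discarded on both sides of $u_T$. With the former we arrange that $T$ has at most one non-zero entry in each row. With the latter we replace $u_T$ by a monomial element, as in Proposition \ref{bridge}. So $\xi$ is the polygon of some $F\in P^+F'$, where $F'$ is monomial. In $F'$, some of the three segments are joined into cycles among themselves, and the words of the others are unchanged. Let $S\ne\emptyset$ be the set of nodes of these new cycles.

Consider the graphs of linear maps from the span of $S$ to the span of its complement, in which each entry $i\to j$ has positive depth, or has depth zero with $j$ the upper corner of an unchanged word. This set of graphs is stable under $P^+$. It is also stable under $F'$. Indeed, the depth only decreases while $j$ moves along one of the three segments on an unchanged word. Any two of $(5,1)$, $(9,2)$, $(4,1)$ form a basis of $\Z^2$, so lattice lines in these directions meet only at lattice points. The depth can therefore reach zero only at the upper corner ending the segment, after which it increases.

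On the top exterior power of such a graph, $F$ raises $v$ by exactly $\sum_{i\in S}i^+\le|S|/4$. Iterating, we get $\xi(|S|)\le|S|/4$.
\end{proof}

\section{Intersections in dimensions $6$ and $7$ and $p$-rank $0$}\label{small}
Let $s_0,\dots,s_g$ be the simple affine reflections, with $s_1,\dots,s_g$ belonging to $K$. Let $\tau$ be the supersingular element of length zero, so that $\tau s_i\tau^{-1}=s_{g-i}$. Put $\rho_b=s_0s_1\cdots s_{b-1}$. The stratum with partition $\alpha$ corresponds to $x_\alpha=\rho_{\alpha_1}\rho_{\alpha_2}\cdots\tau$; compare \cite{ST}.

Normalise the Iwahori-Hecke algebra by $s_i^2=(1-t)s_i+t$. By \cite{HN} it has a trace $[\,\cdot\,]$, with values in formal linear combinations of Newton polygons, which sends each element of minimal length in its conjugacy class to its Newton polygon. The coefficients of $[w]$ are polynomials in $t$ and $1-t$ with non-negative coefficients.

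\begin{prop}\label{trace}
The intersection $S_\varphi\cap\N(\xi)$ is non-empty if and only if $\xi$ occurs in $[x_\alpha]$. Its dimension is then $|\alpha|-e$, where $e$ is the order at $t=0$ of the coefficient of $\xi$.
\end{prop}
\begin{proof}
By He's theorem \cite[Theorem 6.1]{He14}, the affine Deligne-Lusztig variety $X_{x_\alpha}(\xi)$ is non-empty exactly in this case. Its dimension is $|\alpha|-e-c(\xi)$, where $c(\xi)$ is the dimension of a central leaf. It maps with finite fibres onto the locus of type $\varphi$ in the Rapoport-Zink space \cite{GH15}. The almost product structure of $\N(\xi)$ \cite{Oort04,Hamacher} adds $c(\xi)$.
\end{proof}

We omit $\tau$ from the notation, so that $[s_cw]=[ws_{g-c}]$, and we write $[\alpha]$ for $[x_\alpha]$. Only orders in $t$ matter, and there is no cancellation. We therefore drop factors $1-t$, and keep only the lowest occurrence of a repeated term; we denote this by $\doteq$. The braid and quadratic relations give three rules.

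\begin{itemize}
\item[(A)] \textit{Moving the first factor to the end.} A first factor $\rho_b$ reappears on the right as $s_g\cdots s_{g-b+1}$, and crosses the other factors $\rho_m$ from right to left. It commutes with $\rho_m$ if $m+b\le g$. Otherwise the crossing replaces $(m,b)$ by $(m+1,b-1)$. It then reappears on the right as $\rho_b$, with the new value of $b$.
\item[(B)] \textit{Sorting.} We have $\rho_m\rho_b=s_1\rho_b\rho_{m-1}$ for $2\le m\le b$, and $\rho_bs_c=s_{c+1}\rho_b$ for $1\le c\le b-2$. Moreover $\rho_1\rho_b\doteq\rho_b+t\,s_1\cdots s_{b-1}$.
\item[(C)] \textit{Multiplying $\alpha$ on the right by $s_c$, for $0<c<g$.} If $c$ is a part and $c+1$ is not, that part becomes $c+1$. If $c+1$ is a part and $c$ is not, we get $\alpha+t\alpha'$, where in $\alpha'$ that part becomes $c$. Otherwise let $m$ be the number of parts greater than $c$. The letter passes through $\alpha$ and reappears at the right end, as $s_{g-m}$ if $c$ and $c+1$ are both parts, and as $s_{g-c-m}$ if neither is.
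\end{itemize}

Letters which circulate forever under (C) may be deleted once no others remain. Indeed, they generate a finite parabolic subgroup normalised by $x_\alpha$. For $u$ in this subgroup, $X_{ux_\alpha}(\xi)$ has the same image in the Rapoport-Zink space as $X_{x_\alpha}(\xi)$, with fibres of dimension $\ell(u)$ \cite{GH15}.

\begin{eg}\label{example}
For $g=6$, rule (A) gives $[532]=[\rho_4\rho_3\rho_3]$ and
\begin{align*}
[5321]&=[\rho_4\rho_3\rho_1\rho_3]\doteq[532]+t[43\cdot s_1s_2]=[532]+t[43\cdot s_2s_3]\\
&\doteq[532]+t[43\cdot s_3]+t^2[42\cdot s_3]\doteq[532]+t[43]+t^2[42]+t^3[32].
\end{align*}
\end{eg}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|lll|}
\hline
$g=5$&$31\to(3,\sigma)$&$321\to(32,3,\sigma)$&$41\to(4,\sigma)$\\
&$42\to(32,31)$&$421\to(42,4,3)$&$431\to(43,4,3,\sigma)$\\
&$4321\to(432,43,42)$&&\\ \hline
$g=6$&$41\to(4,\sigma)$&$421\to(42,4,\sigma)$&$431\to(43,5)$\\
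&$432\to(531)$&$4321\to(432,43,41,\sigma)$&$51\to(5,\sigma)$\\
&$52\to(42,41)$&$521\to(52,5,4)$&$531\to(53,5,4,\sigma)$\\
&$5321\to(532,43,42,\sigma)$&$541\to(54,5,4,\sigma)$&$542\to(532,432)$\\
&$5421\to(542,54,53)$&$5431\to(543,54,53,52)$&$54321\to(5432,543,542)$\\ \hline
$g=7$&$41\to(4,\sigma)$&$421\to(42,4,\sigma)$&$43\to(42,41)$\\
&$431\to(43,5,4)$&$4321\to(432,42,41,\sigma)$&$51\to(5,\sigma)$\\
&$521\to(52,5,\sigma)$&$531\to(53,5,4,\sigma)$&$532\to(432,431)$\\
&$5321\to(532,53,51,41)$&$541\to(54,6)$&$542\to(641)$\\
&$5421\to(542,54,51,41,\sigma)$&$5431\to(543,54,53,43)$&$5432\to(643,65)$\\
&$54321\to(5432,543,541,531)$&$61\to(6,\sigma)$&$62\to(52,51)$\\
&$621\to(62,6,5)$&$63\to(53,43)$&$631\to(63,6,5,4)$\\
&$632\to(432,431,421)$&$6321\to(632,53,43+52,42)$&$641\to(64,6,5,4,\sigma)$\\
&$6421\to(642,54,52,42,\sigma)$&$6431\to(643,54,53,43)$&$6432\to(5432,5431)$\\
&$64321\to(6432,643,542,532)$&$651\to(65,6,5,4,\sigma)$&$652\to(642,542)$\\
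&$6521\to(652,65,64)$&$653\to(643,543)$&$6531\to(653,65,64,63)$\\
&\multicolumn{2}{l}{$65321\to(6532,643,543+642,632)$}&$6541\to(654,65,64,63,62)$\\
&$6542\to(6532,6432)$&$65421\to(6542,654,653)$&$65431\to(6543,654,653,652)$\\
&\multicolumn{3}{l|}{$654321\to(65432,6543,6542)$}\\ \hline
\end{tabular}
\medskip
\caption{The entry $\alpha\to(\beta_0,\beta_1,\dots)$ means $[\alpha]\doteq\sum_it^i[\beta_i]$. Here $\sigma$ stands for a stratum contained in $\mathcal S_g$, and $[\beta+\beta']=[\beta]+[\beta']$.}
\label{reductions}
\end{table}

\begin{proof}[Proof of Theorem \ref{lowdim}]
The strata in the third column of Table \ref{intstable} have only straight cycles, as one reads off from $\pi$ and $\delta$. By Proposition \ref{generic}, each lies in the Newton stratum indicated. For $g=5$ the same holds for $3,32,4,43,432$, with polygons $\frac25,\frac13,\frac13,\frac14,\frac15$.

For every other $\alpha$ with $g/2<\alpha_1<g$ we apply (A) once, followed by (B) and (C). If $\alpha$ has a part $1$, the first term is the partition without that part, as in Example \ref{example}. This gives Table \ref{reductions}, apart from the entry $5432$ for $g=7$. There we apply (A) a second time:
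\[[5432]=[5431\cdot s_4]=[\rho_5\rho_5\rho_3\rho_1]=[\rho_6\rho_4\rho_1\rho_3]\doteq[643]+t[64\cdot s_1s_2]\doteq[643]+t[65].\]
Substituting the entries of Table \ref{reductions} into one another expresses each $[\alpha]$ through strata contained in a single Newton stratum. Proposition \ref{trace} now gives Table \ref{intstable} and the dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
The sequence $(0,1,1,2,3,4)$ has generic polygon $[3,1]+2[1,1]+[1,3]$, which is not Farey. By Example \ref{example}, its stratum meets exactly the Newton strata $\frac14$, $(\frac13,\frac13)$, $\frac13$ and $\sigma_6$, in dimensions $11$, $10$, $9$ and $8$. So it misses $\N([3,2]+[1,1]+[2,3])$, whose break points $(5,2)$ and $(7,3)$ lie exactly $\frac12$ above the generic polygon.
\end{proof}

\begin{remark}
For $g=5$, Table \ref{reductions} recovers the classification of \cite{GLP}. For $g=6$ and $g=7$ it gives $22$ and $44$ strata meeting $\mathcal S_g$, in agreement with \cite{Muller,Shimada}.
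\end{remark}

\end{document}
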